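# Harmonic continuation from coaxial and confocal cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardiner and Render proved that a harmonic function which vanishes on two coaxial circular cylinders extends to the complement of their axis. We prove the corresponding theorem for any two confocal ellipsoidal cylinders, in every dimension. For cylinders of finite length we obtain an explicit region of continuation. In the circular case it is strictly larger than theirs, and we show that it is the largest possible. We also treat functions that vanish only on the inner cylinder, and we prove two conjectures of Khavinson, Lundberg and Render on solid ellipsoidal cylinders.

## 1. Introduction

Throughout, $d\ge2$, and points of $\mathbb R^{d+1}$ are written $(x,z)\in\mathbb R^d\times\mathbb R$. Boundary values are always taken continuously.

### Known results

The following results on circular cylinders are due to Gardiner and Render.

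* A harmonic function on $\{|x|<1\}\times(-c,c)$ that vanishes where $|x|=1$ extends to $\mathbb R^d\times(-c,c)$ [GR1].
* A harmonic function on $\{1<|x|<b\}\times\mathbb R$ that vanishes where $|x|=b$ extends to $\{1<|x|<2b-1\}\times\mathbb R$ [GR2].
* If it also vanishes where $|x|=1$, it extends to $\{x\ne0\}$. This is the main theorem of [GR3]. For $\{1<|x|<b\}\times(-c,c)$, that paper obtains the region
$$|z|<c-b\log^+(1/|x|).\tag{1}$$
* A harmonic function on $\{|x|>1\}\times\mathbb R$ that vanishes on the boundary also extends to $\{x\neq0\}$ [GR4].

For an ellipsoid $E$, Khavinson, Lundberg and Render [KLR] proved that the Dirichlet problem on $E\times\mathbb R$ has an entire solution when the data are entire of order less than $1$. In [KLR, §4] they made two conjectures, which to my knowledge have remained open.

* **(C1)** Every harmonic function on $E\times\mathbb R$ that vanishes on the boundary is entire.
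* **(C2)** For arbitrary entire data, every solution of the Dirichlet problem on $E\times\mathbb R$ is entire.

### New results

Fix $a_1\ge\dots\ge a_d=0$, and put
$$A_r=\operatorname{diag}\big(\sqrt{a_j+r^2}\big),\qquad E_r=\{A_ry:|y|<1\}\quad(r>0),\qquad F=\{A_0y:|y|\le1\}.$$
The $E_r$ are confocal ellipsoids, and $r$ is the shortest semi-axis of $E_r$. The *focal set* $F$ is compact and has dimension at most $d-1$. Each $x\notin F$ lies on $\partial E_r$ for exactly one $r=r(x)>0$. Let
$$\Omega_b=\{x:1<r(x)<b\}\qquad(1<b\le\infty).$$
Up to similarity, every shell between two confocal ellipsoids has this form. In the *circular case* all $a_j$ vanish, so that $r(x)=|x|$ and $F=\{0\}$.

For $0<r\le t$ let
$$I(r,t)=\int_r^t\sqrt{t^2-s^2}\,\frac{ds}{s}=t\operatorname{arcosh}\frac tr-\sqrt{t^2-r^2}.$$
Define $\Phi_b(r)=0$ for $r\ge1$, and
$$\Phi_b(r)=\sup_{1\le t< b}\,\{I(r,t)-2I(1,t)\}\qquad(0<r<1).$$
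The $t$-derivative of the expression in braces is $\operatorname{arcosh}(t/r)-\operatorname{arcosh}(2t^2-1)$. So the supremum is the value at
$$t=\min(b,t_r),\qquad t_r=\frac{1+\sqrt{1+8r^2}}{4r}>1 .$$
In particular,
$$\Phi_b(r)=\frac{2(t_r^2-1)^{3/2}}{2t_r^2-1}\qquad\text{if }t_r\le b.$$
The function $\Phi_b$ is continuous, nonnegative and nonincreasing, and it tends to $\infty$ as $r\to0$. Set
$$\Lambda(b,c)=\{(x,z):x\notin F,\ |z|<c-\Phi_b(r(x))\},\qquad \Lambda'(b,c)=\Lambda(b,c)\cap\{1/b<r(x)<b\}.$$

**Theorem 1.** *Let $1<b\le\infty$ and $0<c\le\infty$, and let $h$ be harmonic on $\Omega_b\times(-c,c)$.*

*(a) If $b<\infty$ and $h$ vanishes on $\partial\Omega_b\times(-c,c)$, then $h$ extends harmonically to $\Lambda(b,c)$. In particular, if $c=\infty$, it extends to $(\mathbb R^d\setminus F)\times\mathbb R$.*

*(b) If $h$ is only assumed to vanish on $\partial E_1\times(-c,c)$, then $h$ extends harmonically to $\Lambda'(b,c)$.*

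**Theorem 2.** *In the circular case with $c<\infty$, both regions are optimal. More precisely, let $\Lambda$ be the region in (a) or in (b). There is an $h$ satisfying the corresponding hypotheses whose extension $\tilde h$ cannot be continued past any boundary point: no harmonic function on a ball centred on $\partial\Lambda$ agrees with $\tilde h$ on a nonempty open set.*

**Theorem 3.** *Let $E\subset\mathbb R^d$ be an ellipsoid, let $0<c\le\infty$, and let $g$ be entire on $\mathbb C^{d+1}$. There is an entire harmonic function equal to $g$ on $\partial E\times\mathbb R$. Every harmonic function on $E\times(-c,c)$ that equals $g$ on $\partial E\times(-c,c)$ extends harmonically to $\mathbb R^d\times(-c,c)$. In particular, (C1) and (C2) are true.*

The main theorem of [GR3] is the circular case of Theorem 1(a) with $c=\infty$. For finite $c$, Theorem 1(a) strictly improves (1), because
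$$\Phi_b(r)\le\int_r^1\sqrt{b^2-s^2}\,\frac{ds}s<b\log\frac1r\qquad(0<r<1).$$
The loss near the inner cylinder is also of smaller order: $\Phi_b(r)\sim2\big(\tfrac23(1-r)\big)^{3/2}$ as $r\uparrow1$, independently of $b$, whereas (1) loses about $b(1-r)$.

The result quoted from [GR4] is the circular case of Theorem 1(b) with $b=c=\infty$. By Theorem 2, no finite-length version of it can give a larger region than ours. Optimality is not claimed for non-circular families.

### Method

We use no Bessel functions. We separate variables with a commuting family of operators on the sphere. These are the quantum Uhlenbeck integrals of the Neumann system (see [BT]), and we include a proof that they commute. The key step is Lemma 5, which obtains monotonicity properties of the radial potential by evaluating at a maximum point of the angular eigenfunction. For nonzero entire data we combine polynomial approximation with the Fischer operator argument used in [KS].

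We use the following standard facts about smooth bounded domains (see [GT] for the regularity statements).

* A solution of $(\Delta+\lambda)u=0$ with smooth boundary values on an open part of the boundary is smooth up to that part.
* $\|u\|_{H^2}\le C\|\Delta u\|_{L^2}$ for $u\in H^2\cap H^1_0$.
* By Weyl's law, the Dirichlet eigenvalues $k_j^2$ satisfy $\sum_j e^{-\varepsilon k_j}<\infty$ for every $\varepsilon>0$.

We also use that harmonic functions converging in $L^2_{\rm loc}$ converge locally uniformly to a harmonic function. Until Section 7 all functions are real valued.

## 2. Separation of variables

Let $S$ be the unit sphere of $\mathbb R^d$. The map $(r,\omega)\mapsto A_r\omega$ is a diffeomorphism of $(0,\infty)\times S$ onto $\mathbb R^d\setminus F$. For a function $u(x)$ write $U(r,\omega)=u(A_r\omega)$. Put
$$D=r\partial_r,\qquad m(r)=r^{-2}\det A_r,\qquad L_{ij}=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i},$$
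$$\gamma_j=\frac{r^2}{a_j+r^2},\qquad Q_r(\xi,\eta)=\sum_j\gamma_j\xi_j\eta_j,\qquad Q_r(\xi)=Q_r(\xi,\xi).$$
Lagrange's identity gives
$$\sum_{i<j}\gamma_i\gamma_j(\omega_i\eta_j-\omega_j\eta_i)^2=Q_r(\omega)Q_r(\eta)-Q_r(\omega,\eta)^2=Q_r(\omega)\min_{\tau\in\mathbb R}Q_r(\eta+\tau\omega).\tag{2}$$

Since $\partial_r(A_r\omega)=rA_r^{-1}\omega$, the volume element is $dx=r^2Q_r(\omega)\,m\,\frac{dr}r\,d\omega$. With $\eta=A_r\nabla u$ we have
$$DU=Q_r(\omega,\eta),\qquad L_{ij}U=\omega_i\eta_j-\omega_j\eta_i,\qquad r^2|\nabla u|^2=Q_r(\eta).$$
Hence, by (2),
$$|\nabla u|^2dx=\Big((DU)^2+\sum_{i<j}\gamma_i\gamma_j(L_{ij}U)^2\Big)m\,\frac{dr}r\,d\omega .$$
The $L_{ij}$ are skew-symmetric on $L^2(S)$. Polarizing and integrating by parts, we obtain for $\lambda\in\mathbb R$
$$r^2Q_r(\omega)(\Delta+\lambda)u=m^{-1}D(mDU)-H_\lambda(r)U,\tag{3}$$
where
$$H_\lambda(r)=-\sum_{i<j}\gamma_i\gamma_jL_{ij}^2-\lambda r^2Q_r(\omega).$$
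Since $\sum_{i<j}L_{ij}^2=\Delta_S$, each $H_\lambda(r)$ is a self-adjoint elliptic operator on $S$ whose eigenvalues tend to $+\infty$.

Let $P$ be the orthogonal projection onto the coordinates with $a_j=0$, and let $\iota\omega=\omega-2P\omega$.

**Lemma 4.** *For each real $\lambda$ there is an orthonormal basis $\mathcal Y_\lambda$ of $L^2(S)$ consisting of smooth functions $Y$, each even or odd under $\iota$, such that $H_\lambda(r)Y=V_Y(r)Y$ for all $r>0$, with $V_Y(r)\in\mathbb R$.*

*Proof.* We show that $H_\lambda(r)$ and $H_\lambda(s)$ commute. Put $\alpha_j=(a_j+r^2)^{-1}$ and $\beta_j=(a_j+s^2)^{-1}$. Then $-r^{-4}H_\lambda(r)=K_\alpha+\lambda q_\alpha$, where
$$K_\alpha=\sum_{i<j}\alpha_i\alpha_jL_{ij}^2,\qquad q_\alpha=\sum_j\alpha_j\omega_j^2 .$$

Two of the operators $L_{ij}$ commute unless they share exactly one index. So $[K_\alpha,K_\beta]$ is the sum, over triples $i<j<l$, of
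$$\alpha_i\alpha_j\alpha_l\beta_i\beta_j\beta_l\,[T+r^2Z,\ T+s^2Z],$$
where $T=a_lL_{ij}^2+a_jL_{il}^2+a_iL_{jl}^2$ and $Z=L_{ij}^2+L_{il}^2+L_{jl}^2$. The Casimir operator $Z$ commutes with $L_{ij}$, $L_{il}$ and $L_{jl}$. Hence $[K_\alpha,K_\beta]=0$.

Next, $L_{ij}$ commutes with multiplication by $\omega_i^2+\omega_j^2$, and by $\omega_l^2$ for $l\ne i,j$. Therefore
$$[K_\alpha,q_\beta]-[K_\beta,q_\alpha]=\sum_{i<j}\big(\alpha_i\alpha_j(\beta_i-\beta_j)-\beta_i\beta_j(\alpha_i-\alpha_j)\big)[L_{ij}^2,\omega_i^2].$$
This vanishes, because both products in the coefficient equal $\alpha_i\alpha_j\beta_i\beta_j(a_j-a_i)$.

Thus the operators $H_\lambda(r)$, together with composition with $\iota$, form a commuting symmetric family. Diagonalize it on each of the finite-dimensional eigenspaces of $H_\lambda(1)$. ∎

Suppose that $(\Delta+\lambda)u=0$ on a confocal shell and that $Y\in\mathcal Y_\lambda$. By (3), the coefficient $f(r)=\int_SU(r,\omega)Y(\omega)\,d\omega$ satisfies
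$$m^{-1}D(mDf)=V_Yf.\tag{4}$$
The coefficients of (4) are smooth on $(0,\infty)$, so every solution continues to that interval. Then $f(r)Y(\omega)$ solves $(\Delta+\lambda)u=0$ on $\mathbb R^d\setminus F$.

**Lemma 5.** *For $Y\in\mathcal Y_\lambda$ we have*
$$V_Y(r)=W(r)\big(M(r)-\lambda r^2\big),$$
*where $W$ and $M$ are smooth on $(0,\infty)$ and*
$$0<W\le1,\qquad M\ge0,\qquad 0\le DW\le2W,\qquad 0\le DM\le2M.$$
*In particular, $W$ and $M$ are nondecreasing and $M/r^2$ is nonincreasing.*

*Proof.* Extend $Y$ to $\mathbb R^d\setminus\{0\}$ as a homogeneous function of degree $0$, and let $|Y|$ attain its maximum at $\omega\in S$. At this point the gradient of $Y/Y(\omega)$ vanishes, and its Hessian has the form $-\sum_{l=1}^d\xi^l(\xi^l)^T$ with $\xi^l\in\mathbb R^d$. Hence
$$\frac{L_{ij}^2Y(\omega)}{Y(\omega)}=-\sum_l(\omega_i\xi^l_j-\omega_j\xi^l_i)^2 .$$
Evaluate $H_\lambda(r)Y=V_Y(r)Y$ at $\omega$ and use (2). This gives the stated formula with
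$$W(r)=Q_r(\omega),\qquad M(r)=\sum_l\min_\tau Q_r(\xi^l+\tau\omega).$$
These functions are smooth by (2). The vectors $\omega$ and $\xi^l$ do not depend on $r$. Each $\gamma_j$ lies in $(0,1]$ and is nondecreasing, while $\gamma_j/r^2$ is nonincreasing. Both monotonicity properties pass to $W$ and $M$, and they give the stated inequalities. ∎

In the circular case, any spherical harmonic of degree $n$ is a joint eigenfunction, with $V_Y=n(n+d-2)-\lambda r^2$.

## 3. Growth of radial solutions

The next lemma is an estimate of Liouville–Green type that remains uniform through turning points.

**Lemma 6.** *Let $J\subset(0,\infty)$ be a compact interval and let $L,\varepsilon>0$. There is a constant $C=C(J,L,\varepsilon,m)$ with the following property. Suppose that $k>0$, that $v\in C^1(J)$ satisfies $|v|,|Dv|\le L$, and that*
$$m^{-1}D(mDf)=k^2vf\quad\text{on }J.$$
*For $r_0,r_1\in J$ put*
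$$\mathcal N=|f|+k^{-1}|Df|,\qquad \sigma=\Big|\int_{r_0}^{r_1}\sqrt{v_+}\,\frac{dr}r\Big|,\qquad v_+=\max(v,0).$$

*(i) $\mathcal N(r_1)\le Ce^{k(\sigma+\varepsilon)}\mathcal N(r_0)$.*

*(ii) If $f(r_0)=0$ and $v\ge0$ between $r_0$ and $r_1$, then $\mathcal N(r_1)\ge C^{-1}e^{k(\sigma-\varepsilon)}\mathcal N(r_0)$.*

*Proof.* Use the variable $y=\pm\log r$, with the sign chosen so that $y$ increases from $r_0$ to $r_1$. The equation becomes $f''+\beta f'=k^2vf$, where $\beta=m'/m$ is bounded.

Choose $\delta>0$ with $\delta\int_J dr/r\le\varepsilon$, and let $\kappa=(v^2+\delta^4)^{1/4}$. Then
$$\kappa\ge\max(\delta,\sqrt{|v|}),\qquad\kappa^2\le|v|+\delta^2,\qquad|\kappa'/\kappa|\le L\delta^{-2}.$$

(i) Let $\mathcal E=f'^2+k^2\kappa^2f^2$, which is comparable to $k^2\mathcal N^2$. We have $0\le(v+\kappa^2)/\kappa\le2\sqrt{v_+}+\delta$ and $2k\kappa|ff'|\le\mathcal E$. Hence
$$\mathcal E'=-2\beta f'^2+2k^2\kappa\kappa'f^2+2k^2(v+\kappa^2)ff'\le\big(C+k(2\sqrt{v_+}+\delta)\big)\mathcal E .$$
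Integration gives (i).

(ii) We may assume that $f'>0$ at the initial point. Since $(mf')'=k^2mvf$ and $v\ge0$, both $f$ and $f'$ remain nonnegative. So $\mathcal G=f'+k\kappa f$ is comparable to $k\mathcal N$. Since $v/\kappa\ge\kappa-\delta\ge\sqrt v-\delta$,
$$\mathcal G'=(k\kappa-\beta)f'+\Big(\frac{kv}\kappa+\frac{\kappa'}\kappa\Big)k\kappa f\ge\big(k(\sqrt v-\delta)-C\big)\mathcal G .$$
Integration gives (ii). ∎

## 4. Continuation of Dirichlet eigenfunctions

**Proposition 7.** *Let $0<\rho<1<b<R<\infty$ and $\varepsilon>0$. Let $\Omega$ be $\Omega_b$ or $E_b$, and let $u$ be a Dirichlet eigenfunction of $\Omega$ with $-\Delta u=k^2u$, $k>0$ and $\|u\|_{L^2(\Omega)}=1$.*

*(a) If $\Omega=\Omega_b$, then $u$ extends as a solution to $\mathbb R^d\setminus F$, and*
$$\|u\|_{L^2(E_R\setminus E_\rho)}\le Ce^{k(\Phi_b(\rho)+\varepsilon)}.$$

*(b) If $\Omega=E_b$, then $u$ extends as a solution to $\mathbb R^d$, and $\|u\|_{L^2(E_R)}\le Ce^{k\varepsilon}$.*

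*The constant $C$ is independent of $u$ and $k$.*

*Proof.* For $Y\in\mathcal Y_{k^2}$ let $f=f_Y=\int_SUY\,d\omega$. This function solves (4) on $(1,b)$ in case (a), and on $(0,b)$ in case (b).

**Step 1: $mfDf$ tends to $0$ at both ends of this interval.** At $r=b$, and at $r=1$ in case (a), this follows from the boundary condition.

Consider $r\to0$ in case (b). The map $r\mapsto A_r$ is $C^1$ on $[0,b]$, with derivative $P$ at $0$. So $f\in C^1[0,b]$, and
$$f(0)=\int_Su(A_0\omega)Y\,d\omega,\qquad \partial_rf(0)=\int_S\langle\nabla u(A_0\omega),P\omega\rangle Y\,d\omega .$$
We have $A_0\iota=A_0$ and $P\iota=-P$. Thus the first integral vanishes if $Y$ is odd, and the second vanishes if $Y$ is even. Finally, $mfDf=r^{-1}(\det A_r)f\,\partial_rf$, and $r^{-1}\det A_r$ is bounded near $0$ because $a_d=0$.

**Step 2: the extension.** Equation (4) gives $D(mfDf)=m\big((Df)^2+V_Yf^2\big)$. If $V_Y\ge0$ on the whole interval, Step 1 forces $Df\equiv0$, and so $f\equiv f(b)=0$.

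Therefore, if $f_Y\not\equiv0$, then $V_Y(r)<0$ for some $r<b$. Since $M/r^2$ is nonincreasing,
$$M(r)<k^2r^2\qquad(r\ge b).\tag{5}$$
In particular, $V_Y(b)$ is a negative eigenvalue of $H_{k^2}(b)$, which is possible for only finitely many $Y$. Hence $U=\sum_Yf_YY$ is a finite sum. Continuing each $f_Y$ to $(0,\infty)$ gives the required extension in both cases.

**Step 3: estimates for $r\ge1$.** Fix $Y$ with $f_Y\not\equiv0$, and put
$$v=k^{-2}V_Y=W(k^{-2}M-r^2).$$
By (5) and Lemma 5, on $[\rho,R]$ we have $0\le k^{-2}M\le R^2$, $|v|\le R^2$ and $|Dv|\le4R^2$. So Lemma 6 applies on $[\rho,R]$ with a constant independent of $k$ and $Y$.

Let $\mathcal N_Y=|f_Y|+k^{-1}|Df_Y|$ and $\mathcal N_Y^*=\max_{[1,b]}\mathcal N_Y$. Note that $k^2$ is bounded below by the first eigenvalue of $\Omega$. The one-dimensional Sobolev inequality and Parseval's identity give
$$\sum_Y(\mathcal N_Y^*)^2\le C\sum_Y\|f_Y\|_{H^2(1,b)}^2\le C\|u\|_{H^2(\Omega)}^2\le Ck^4.\tag{6}$$
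By (5), $v<0$ on $[b,R]$. Lemma 6(i) therefore gives
$$\mathcal N_Y(r)\le Ce^{k\varepsilon}\mathcal N_Y^*\qquad(1\le r\le R).\tag{7}$$
Square (7), sum over $Y$ using (6), and integrate in $r$. Since $\varepsilon$ is arbitrary, the power of $k$ can be absorbed, and $\|u\|_{L^2(E_R\setminus E_1)}\le Ce^{k\varepsilon}$. This proves (b), because in that case $\|u\|_{L^2(E_1)}\le1$.

**Step 4: estimates for $r<1$ in case (a).** Put $t=\max(1,k^{-1}\sqrt{M(1)})$. Since $M(1)\le M(b)<k^2b^2$, we have $1\le t<b$. As $W$ and $M$ are nondecreasing,
$$v(s)\le W(1)(t^2-s^2)\quad(0<s\le1),\qquad v(s)\ge W(1)(t^2-s^2)\ge0\quad(1<s\le t).$$
Let $\rho\le r<1$. Apply Lemma 6(i) from $1$ to $r$. If $t>1$, also apply Lemma 6(ii) from $1$ to $t$, which is allowed because $f_Y(1)=0$. We obtain
$$\mathcal N_Y(r)\le C\exp\Big(k\sqrt{W(1)}\,\big(I(r,t)-2I(1,t)\big)+2k\varepsilon\Big)\mathcal N_Y(t).$$
Since $W(1)\le1$ and $\Phi_b\geq0$, it follows that
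$$\mathcal N_Y(r)\le Ce^{k(\Phi_b(r)+2\varepsilon)}\mathcal N_Y^*\le Ce^{k(\Phi_b(\rho)+2\varepsilon)}\mathcal N_Y^* .$$
Summing and integrating as in Step 3 proves (a). ∎

## 5. Proof of Theorem 1

### Part (a), and the solid cylinder with zero data

Let $\Omega$ be $\Omega_b$ or $E_b$, with $b<\infty$. Let $h$ be harmonic on $\Omega\times(-c,c)$ and vanish on $\partial\Omega\times(-c,c)$. Choose an orthonormal basis $(u_j)$ of Dirichlet eigenfunctions of $\Omega$, with eigenvalues $k_j^2$, and put
$$\theta_j(z)=\int_\Omega h(x,z)u_j(x)\,dx.$$
Green's identity gives $\theta_j''=k_j^2\theta_j$. So for $0<c'<c$,
$$\theta_j(z)=\frac{\theta_j(c')\sinh k_j(c'+z)+\theta_j(-c')\sinh k_j(c'-z)}{\sinh2k_jc'} .$$
The numbers $\theta_j(\pm c')$ are bounded in $j$. Hence $|\theta_j(z)|\le Ce^{-k_j(c'-|z|)}$ for $|z|\le c'$.

Extend the $u_j$ by Proposition 7. The series $\sum_j\theta_j(z)u_j(x)$ has harmonic terms and represents $h$ on $\Omega\times(-c,c)$.

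If $\Omega=\Omega_b$, its $j$th term has $L^2$ norm $O(e^{-\varepsilon k_j})$ on
$$\{\rho<r(x)<R\}\times\{|z|<c'-\Phi_b(\rho)-2\varepsilon\}.$$
As $\rho,R,c',\varepsilon$ vary, these open sets cover $\Lambda(b,c)$. So the series converges there to a harmonic function. This proves Theorem 1(a).

If $\Omega=E_b$, the same bound holds on $E_R\times\{|z|<c'-2\varepsilon\}$, so $h$ extends to $\mathbb R^d\times(-c,c)$. Every ellipsoid is similar to such an $E_b$, for suitable $a_j$. This proves **Theorem 3 for $g=0$**.

### Part (b)

Fix $1<b'<b$ and $0<c'<c''<c$. Choose $\chi\in C_c^\infty(-c'',c'')$ with $\chi=1$ on $[-c',c']$, and let $\mathbb T=\mathbb R/2c''\mathbb Z$. Let $h_1$ solve the Dirichlet problem on the compact manifold $\overline{\Omega_{b'}}\times\mathbb T$, with data $0$ where $r=1$ and $\chi(z)h(x,z)$ where $r=b'$. It is smooth up to the boundary, and we regard it as periodic in $z$.

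By part (a), $h-h_1$ extends from $\Omega_{b'}\times(-c',c')$ to $\Lambda(b',c')$. We claim that $h_1$ extends to $\{1/b'<r(x)<b'\}\times\mathbb T$.

Let $e$ run through the real trigonometric orthonormal basis of $L^2(\mathbb T)$, and write $e''=-\xi^2e$. The products $Y(\omega)e(z)$ with $Y\in\mathcal Y_{-\xi^2}$ form an orthonormal basis of $L^2(S\times\mathbb T)$. The corresponding coefficient $f(r)$ of $h_1$ vanishes at $r=1$ and solves (4) with
$$V=W(M+\xi^2r^2)\ge0,\qquad 0\le DV\le4V .$$

Put $k=1+\sqrt{V(1)}$ and $v=V/k^2$. Then $|v|,|Dv|\le4b'^4$ on $(0,b']$. Moreover, $k\sqrt v\le k-1$ on $(0,1]$ and $k\sqrt v\ge k-1$ on $[1,b']$.

Fix $\rho\in(1/b',1)$ and let $\rho\le r\le1$. Apply Lemma 6(i) from $1$ to $r$, and Lemma 6(ii) from $1$ to $b'$. This gives
$$\mathcal N(r)\le C\exp\big(-(k-1)\log(b'\rho)+2k\varepsilon\big)\mathcal N(b').$$
With $2\varepsilon=\log(b'\rho)$ we obtain
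$$|f(r)|\le C\big(|f(b')|+|Df(b')|\big)\qquad(\rho\le r\le1),$$
where $C$ is independent of $e$ and $Y$. By Parseval's identity, the right side is square summable over $(e,Y)$.

The series $\sum f(r)Y(\omega)e(z)$ has harmonic terms. They are orthogonal for the measure $dr\,d\omega\,dz$, which is comparable to Lebesgue measure on $\{\rho<r<b'\}\times\mathbb T$. The series converges in $L^2$ on the part where $r\le1$ by the last estimate, and it converges to $h_1$ in $L^2$ on the part where $r>1$. This proves the claim.

Since $\Phi_{b'}\le\Phi_b$, we have extended $h$ to the connected set
$$\{1/b'<r(x)<b',\ |z|<c'-\Phi_b(r(x))\}.$$
These sets increase to $\Lambda'(b,c)$ as $b'\uparrow b$ and $c'\uparrow c$. The extensions agree by analyticity. ∎

## 6. Proof of Theorem 2

We are now in the circular case, with $c<\infty$. Let $X$ be the Fréchet space of harmonic functions on $\Lambda$ that vanish where $|x|=1$, and in case (a) also where $|x|=b$. Its topology is that of locally uniform convergence.

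Call a point $p=(r_0\omega_0,z_0)$, with $r_0>0$ and $\omega_0\in S$, *exterior* if $|z_0|>c-\Phi_b(r_0)$. In case (b) with $b<\infty$, also call it exterior if $r_0\notin[1/b,b]$. Every open ball that meets $\partial\Lambda$ contains an exterior point.

**Lemma 8.** *For each exterior point $p$ there are functions $h_n$, harmonic on $\{x\ne0\}$, whose restrictions to $\Lambda$ lie in $X$ and tend to $0$ in $X$, while $|h_n(p)|+|\nabla h_n(p)|\to\infty$.*

*Proof.* First consider case (b) with $b<\infty$ and $r_0\notin[1/b,b]$. Take a spherical harmonic $Y_n$ of degree $n$ with $\max|Y_n|=Y_n(\omega_0)=1$. Then
$$h_n=b^{-n}(r^n-r^{2-d-n})Y_n(\omega)$$
has the required properties.

Now suppose that $|z_0|>c-\Phi_b(r_0)$. We may assume $b<\infty$. Indeed, for large finite $b'$ we have $\Phi_{b'}(r_0)=\Phi_\infty(r_0)$ and $\Lambda(b',c)\supset\Lambda(\infty,c)$. Put $t=\min(b,t_{r_0})$ if $r_0<1$, and $t=1$ if $r_0\ge1$.

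For spherical harmonics of degree $n$, the substitution $f\mapsto r^{(d-1)/2}f$ turns (4) into the eigenvalue equation of
$$T_n=-\frac{d^2}{dr^2}+\frac{n(n+d-2)+(d-1)(d-3)/4}{r^2}.$$
Regard $T_n$ as a self-adjoint operator on $L^2(1,b)$ with Dirichlet conditions. For $\chi\in C_c^\infty(1,b)$ of norm $1$,
$$\|(n^{-2}T_n-t^{-2})\chi\|\to\|(r^{-2}-t^{-2})\chi\|\qquad(n\to\infty).$$
The limit is arbitrarily small if $\chi$ is supported close to $t$. By the spectral theorem, $T_n$ has eigenvalues $k_n^2$ with $n/k_n\to t$.

Let $u_n=f_n(r)Y_n(\omega)$ be corresponding Dirichlet eigenfunctions of $\Omega_b$, with $\|u_n\|_{L^2(\Omega_b)}=\|Y_n\|_{L^2(S)}=1$. Rotate $Y_n$ so that $|Y_n|$ is largest at $\omega_0$, and put $\mathcal N_n=|f_n|+k_n^{-1}|Df_n|$. Then $|Y_n(\omega_0)|$ and $\max_{[1,b]}\mathcal N_n$ are bounded below by positive constants. Lemma 6 applies with
$$v_n(r)=k_n^{-2}n(n+d-2)-r^2,$$
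which converges uniformly to $t^2-r^2$. We claim that
$$\mathcal N_n(r_0)\ge\exp\big(k_n(\Phi_b(r_0)-o(1))\big).\tag{8}$$

If $r_0\ge1$, then $(v_n)_+\to0$ uniformly on $[1,\infty)$. So (8) follows from Lemma 6(i), applied from $r_0$ to a point where $\mathcal N_n$ attains its maximum on $[1,b]$.

If $r_0<1$, the same argument started at $1$ gives
$$\mathcal N_n(1)\ge\exp\big(-k_n(I(1,t)+o(1))\big).$$
Here $t>1$, so $v_n>0$ on $[r_0,1]$ for large $n$. Lemma 6(ii) gives
$$\mathcal N_n(r_0)\ge\exp\big(k_n(I(r_0,t)-I(1,t)-o(1))\big)\mathcal N_n(1).$$
By the choice of $t$, these two inequalities prove (8).

Put $h_n=u_n(x)e^{k_n(\pm z-c)}$, where the sign is chosen so that $\pm z_0=|z_0|$. Proposition 7(a) shows that $h_n\to0$ in $L^2_{\rm loc}(\Lambda(b,c))$, and hence in $X$. By (8), $|h_n(p)|+|\nabla h_n(p)|\to\infty$. ∎

Now consider open balls $B$ and $B'$, with rational centres and radii, such that $B$ meets $\partial\Lambda$ and $B'\subset B\cap\Lambda$. For $j\in\mathbb N$, let $X(B,B',j)$ be the set of $h\in X$ that agree on $B'$ with a harmonic function on $B$ of modulus at most $j$. This set is closed, by normal families.

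It also has empty interior. Suppose that $h$ were an interior point. Choose an exterior point $p\in B$ and take $h_n$ from Lemma 8. For large $n$, both $h$ and $h+h_n$ would lie in $X(B,B',j)$. Since $B\setminus\{x=0\}$ is connected, analyticity would give $|h_n|\le2j$ on that set. The interior gradient estimate at $p$ would then contradict Lemma 8.

By Baire's theorem, some $\tilde h\in X$ lies in none of these countably many sets. Suppose that a harmonic function on a ball $B_0$ centred on $\partial\Lambda$ agreed with $\tilde h$ on a nonempty open set. We could choose a rational ball $B$, with $\overline B\subset B_0$, that contains the centre of $B_0$ and meets this open set. Then $\tilde h$ would lie in some $X(B,B',j)$, a contradiction. So the restriction of $\tilde h$ to $\Omega_b\times(-c,c)$ is the required function. ∎

## 7. Proof of Theorem 3

The case $g=0$ was proved in Section 5, and it applies to real and imaginary parts separately. It therefore suffices to find one entire harmonic function equal to $g$ on $\partial E\times\mathbb R$, since we can then subtract it.

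We work in complex $L^2(E)$. Let $(u_j)$ be an orthonormal Dirichlet eigenbasis, with eigenvalues $k_j^2$. Define operators by $Ku_j=k_ju_j$ and $G=K^{-2}$, so that $G$ is the Green operator of $E$. Put $\psi=\Delta_{x,z}g$, and regard $z\mapsto\psi(\cdot,z)$ as an entire $L^2(E)$-valued function.

**Step 1: there is an entire $L^2(E)$-valued function $w$ with**
$$w=G(w''+\psi).\tag{9}$$
In terms of eigenfunction coefficients, (9) reads $w_j''=k_j^2w_j-\psi_j$.

For $R=1,2,\dots$ and $|\operatorname{Re}z|<R$, put
$$w^R(z)=\tfrac12K^{-1}\Big(\int_{-R}^ze^{-(z-\zeta)K}\psi(\zeta)\,d\zeta+\int_z^Re^{-(\zeta-z)K}\psi(\zeta)\,d\zeta\Big),$$
where the integrals are taken along line segments. For $\operatorname{Re}\zeta>0$, the operator $e^{-\zeta K}$ is holomorphic in $\zeta$ and has norm at most $1$. Parametrizing the segments by $[0,1]$ therefore shows that $w^R$ is holomorphic in the strip. Differentiating its coefficients shows that it satisfies (9).

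The coefficients of $w^{R+1}-w^R$ are linear combinations of $e^{\pm k_jz}$. So the partial sums of its eigenfunction expansion are entire, and they solve (9) with $\psi=0$. They converge uniformly for $|z|\le R/2$, since the image of this disc is compact in $L^2(E)$. Choose a partial sum $s^R$ within $2^{-R}$ of $w^{R+1}-w^R$ on this disc. As in Mittag-Leffler's theorem,
$$w=\lim_{R\to\infty}\big(w^R-s^1-\dots-s^{R-1}\big)$$
exists locally uniformly on $\mathbb C$ and satisfies (9).

**Step 2: polynomial approximation.** Let $\mathcal P_n$ be the space of polynomials in $x$ of degree less than $n$, with $\mathcal P_0=\{0\}$. Let $\Pi_n$ be the orthogonal projection of $L^2(E)$ onto $\mathcal P_n$, and put $e_n(\phi)=\|\phi-\Pi_n\phi\|$. We use two classical inequalities, of Jackson and Bernstein type, valid for $n\ge1$:
$$e_n(\phi)\le Cn^{-2}\|\phi\|_{H^2(E)},\qquad \max_{x\in\mathbb C^d,\ |x|\le\rho}|q(x)|\le C_\rho^{\,n}\|q\|_{L^2(E)}\quad(q\in\mathcal P_n).\tag{10}$$

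For the first, extend $\phi$ to a compactly supported $H^2$ function on a large cube $(-\ell,\ell)^d$, and expand it in products of Legendre polynomials. These products are eigenfunctions of $\sum_i\partial_i(\ell^2-x_i^2)\partial_i$, and those of total degree at least $n$ have eigenvalues of modulus at least $n^2/d$. Parseval's identity gives the bound. For the second, expand $q$ in the same way on a cube inside $E$, and use the bound $(2|\zeta|+1)^l$ for the Legendre polynomial of degree $l$ at $\zeta\in\mathbb C$.

Let $p_E$ be a quadratic polynomial defining $\partial E$. The Fischer operator $q\mapsto-\Delta(p_Eq)$ maps $\mathcal P_n$ into itself. It is injective by the maximum principle, and hence bijective. Thus $G\mathcal P_n\subset\mathcal P_{n+2}$. By (10) and the boundedness of $G:L^2\to H^2$, there is a constant $C_0\ge1$ such that
$$e_{n+2}(G\phi)=e_{n+2}\big(G(\phi-\Pi_n\phi)\big)\le\frac{C_0^2}{(n+1)(n+2)}\,e_n(\phi)\qquad(n\ge0).\tag{11}$$

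**Step 3: $w$ is entire in all variables.** Differentiating (9) gives $w^{(l)}=G(w^{(l+2)}+\psi^{(l)})$. Applying (11) $n$ times, we obtain
$$e_{2n}(w(z))\le\frac{C_0^{2n}}{(2n)!}\|w^{(2n)}(z)\|+\sum_{j=1}^nC_0^{2j}\,\frac{(2n-2j)!}{(2n)!}\,e_{2n-2j}\big(\psi^{(2j-2)}(z)\big).$$

Let $z$ range over a compact subset of $\mathbb C$, and let $T>1$ be arbitrary. Cauchy's estimates give
$$\|w^{(l)}(z)\|\le C\,l!\,T^{-l},\qquad e_i\big(\psi^{(l)}(z)\big)\le C\,l!\,T^{-i-l},$$
with $C$ independent of $i$ and $l$. For the second bound, approximate the entire function $\partial_z^l\psi(\cdot,z)$ by its Taylor polynomial in $x$. Since $(2n-2j)!\,(2j-2)!\le(2n)!$, it follows that
$$e_{2n}(w(z))\le C(n+1)\,C_0^{2n}\,T^{2-2n}.$$
So $e_{2n}(w(z))$ tends to $0$ faster than every geometric sequence, locally uniformly in $z$.

Each function $(x,z)\mapsto(\Pi_{2n}w(z))(x)$ is entire, and $\|\Pi_{2n+2}w-\Pi_{2n}w\|\le e_{2n}(w)$. By the second inequality in (10), these functions converge locally uniformly on $\mathbb C^{d+1}$. Their limit is an entire function $\tilde w$ with $\tilde w(\cdot,z)=w(z)$ on $E$.

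By (9), $\tilde w(\cdot,z)$ belongs to $H_0^1(E)$, so $\tilde w$ vanishes on $\partial E\times\mathbb R$. Also by (9), $\Delta_{x,z}\tilde w=-\psi$ on $E\times\mathbb R$, and hence everywhere. Therefore $g+\tilde w$ is an entire harmonic function equal to $g$ on $\partial E\times\mathbb R$. ∎

## References

[BT] O. Babelon and M. Talon, *Separation of variables for the classical and quantum Neumann model*, Nuclear Phys. B 379 (1992); arXiv:hep-th/9201035.

[GR1] S. J. Gardiner and H. Render, *Harmonic functions which vanish on a cylindrical surface*, J. Math. Anal. Appl. 433 (2016).

[GR2] S. J. Gardiner and H. Render, *A reflection result for harmonic functions which vanish on a cylindrical surface*, J. Math. Anal. Appl. 443 (2016).

[GR3] S. J. Gardiner and H. Render, *Harmonic functions which vanish on coaxial cylinders*, J. Anal. Math. 138 (2019); arXiv:1705.09237.

[GR4] S. J. Gardiner and H. Render, *Harmonic extension from the exterior of a cylinder*, Proc. Amer. Math. Soc. 149 (2021).

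[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KLR] D. Khavinson, E. Lundberg and H. Render, *Dirichlet's problem with entire data posed on an ellipsoidal cylinder*, Potential Anal. 46 (2017); arXiv:1602.02837.

[KS] D. Khavinson and H. S. Shapiro, *Dirichlet's problem when the data is an entire function*, Bull. London Math. Soc. 24 (1992).
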